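\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[subsection]
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{Koszul and Calabi--Yau algebras with prescribed Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor in a system of inequalities, which series are Hilbert series of Koszul algebras of global dimension $d$, and which are Hilbert series of Koszul Calabi--Yau algebras of dimension $d$. The results hold for every $d$ and over every field. In the first case the series are realized by splitting algebras of layered graphs, and in the second by a new family of algebras associated with labeled paths.
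\end{abstract}

\section*{Introduction}

Gelfand, Retakh, Serconek and Wilson \cite{GRSW} attached to every layered graph $\Gamma$ a graded algebra $A(\Gamma)$, its {\it splitting algebra}. In \cite{RSW} Retakh, Serconek and Wilson expressed the Hilbert series of $A(\Gamma)$, and of a related finite-dimensional algebra $B(\Gamma)$, through the order homology of $\Gamma$. They applied their formulas to the inverse problem for graphs of height three and obtained Koszul algebras with Hilbert series $(1-r\tau+r\tau^2-\tau^3)^{-1}$. They also pointed out that palindromic polynomials govern the Hilbert series of Calabi--Yau algebras.

A Koszul algebra $A$ of global dimension $d$ has Hilbert series $P(-\tau)^{-1}$, where
$$P(\tau)=1+a_1\tau+\dots+a_d\tau^d$$
is the Hilbert series of the dual algebra $A^!$. If $A$ is Calabi--Yau then $P$ is palindromic. The examples of \cite{RSW} therefore lead to two questions. Which polynomials come from Koszul algebras? Which palindromic polynomials come from Koszul Calabi--Yau algebras?

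One restriction has nothing to do with Koszulity. The Hilbert function of any algebra generated in degree one satisfies
\begin{equation}\label{eq:sub}
a_n\le a_ia_j\qquad\text{whenever}\quad i,j\le n\le i+j .
\end{equation}
In this paper we show that, up to a constant, there are no other restrictions. Suppose the inequalities (\ref{eq:sub}) hold with a factor $C$ to spare, where $C$ depends only on $d$. Then $P$ is exactly the Hilbert series of a Koszul algebra, and this algebra can be taken to be $B(\Gamma)$ (Theorem \ref{th:split}). Our main result is the palindromic counterpart (Theorem \ref{th:main}). If $P$ is palindromic and the strengthened inequalities hold for $n<d$, then $P(-\tau)^{-1}$ is the Hilbert series of a Koszul Artin--Schelter regular algebra. This algebra can be taken to be Calabi--Yau unless $d\equiv2\pmod 4$ and $a_{d/2}$ is odd, a case in which there is a parity obstruction.

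The case $d=2$ of both questions is well understood \cite{PP,Z}, and for Calabi--Yau algebras of dimension three see \cite{Bo}. Polishchuk and Positselski \cite[Chapter 7]{PP} give necessary inequalities for general Koszul algebras. The closest constructions known to us for $d\ge4$ have commutative duals. They come from flag complexes \cite{F}, from flag spheres \cite{Gal}, and from idealizations of Cohen--Macaulay complexes \cite{DV}. In that setting Holleben and Nicklasson \cite{HN} conjecture that, for large $d$, the first half of the coefficients of $P$ can be ordered arbitrarily, and Bai, Liu, Liu and Yang \cite{BLLY} ask for all palindromic $P$ of degree four. We prove the noncommutative version of the conjecture, and we answer the noncommutative version of the question up to constants. Commutative methods cannot give our theorems, because commutative algebras obey Macaulay's bound $a_{n+1}\le a_n^{(n+1)/n}$, which is much stronger than (\ref{eq:sub}). For instance, we obtain Koszul Calabi--Yau algebras of dimension four with $a$ generators and only $O(\sqrt a)$ relations.

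Section 1 collects the facts we need on Koszul algebras and on the inequalities (\ref{eq:sub}). Splitting algebras are treated in Section 2. In Section 3 we construct a family of Frobenius algebras and prove that they are Koszul. The main theorem is stated and proved in Section 4, and Section 5 gives examples.

\section{Graded algebras and their Hilbert series}

\subsection{Koszul algebras and Calabi--Yau algebras}

Fix an arbitrary field $F$. By a graded algebra we mean an algebra $A=\bigoplus_{n\ge0}A_n$ with $A_0=F$ and all $A_n$ finite-dimensional. We write $h(A,\tau)=\sum(\dim A_n)\tau^n$, and $M(-1)$ denotes the module $M$ with all degrees raised by one.

A graded left module $M$ is {\it linear} if $\Tor^A_n(F,M)$ is concentrated in degree $n$ for every $n$. The algebra $A$ is {\it Koszul} if $F$ is linear. In that case $A$ is quadratic, $A^!$ is Koszul, and $h(A,\tau)h(A^!,-\tau)=1$. An algebra defined by quadratic monomials is Koszul. See \cite{PP} for these facts.

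We call $E$ {\it Frobenius of degree} $d$ if $E_n=0$ for $n>d$ and there is an isomorphism $\int:E_d\to F$ such that all the pairings $\int\xi\eta$ on $E_n\times E_{d-n}$ are nondegenerate. It is {\it graded symmetric} if moreover $\int\xi\eta=(-1)^{n(d-n)}\int\eta\xi$. Following \cite{G}, $A$ is {\it Calabi--Yau of dimension} $d$ if it has a finite resolution by finitely generated projective bimodules and the bimodule $\Ext^n_{A\text{-}A}(A,A\otimes A)$ is $A$ for $n=d$ and zero otherwise.

A Koszul algebra $A$ is Artin--Schelter regular of dimension $d$ (with no condition on growth) if and only if $A^!$ is Frobenius of degree $d$ \cite{S}, \cite[Corollary D]{LPWZ}. Under this correspondence Calabi--Yau algebras go to graded symmetric ones \cite{BSW,HVZ}. We recall the proof of the implication that our construction uses, since we need it over all fields.

\begin{proposition}\label{pr:cy}
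If $E$ is Koszul and graded symmetric Frobenius of degree $d$, then $A=E^!$ is Calabi--Yau of dimension $d$.
\end{proposition}

\pf Let $\xi_i$ and $y_i$ be dual bases of $E_1$ and $A_1$. The Koszul bimodule resolution of $A$ has terms $A\otimes E_n^*\otimes A$ and differential
$$\partial_n(a\otimes f\otimes b)=\sum_i\bigl(ay_i\otimes f(\xi_i\,\cdot)\otimes b+(-1)^n a\otimes f(\cdot\,\xi_i)\otimes y_ib\bigr).$$
Its bimodule dual has terms $A\otimes E_n\otimes A$ and differential
$$a\otimes\eta\otimes b\mapsto\sum_i\bigl(a\otimes\xi_i\eta\otimes y_ib+(-1)^{n+1}ay_i\otimes\eta\xi_i\otimes b\bigr).$$
Identify $\eta\in E_n$ with $f_\eta=\int(\eta\,\cdot)\in E_{d-n}^*$. Then $f_{\eta\xi_i}=f_\eta(\xi_i\,\cdot)$ and $f_{\xi_i\eta}=(-1)^{d-1}f_\eta(\cdot\,\xi_i)$, so the second differential becomes $(-1)^{n+1}\partial_{d-n}$. Hence the cohomology of the dual complex is $A$, placed in degree $d$.

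\subsection{Submultiplicative sequences}

Let $C\ge1$. A finite sequence $b=(b_1,b_2,\dots)$ of positive real numbers is {\it $C$-submultiplicative} if
$$Cb_n\le b_ib_j\qquad\text{whenever}\quad i,j\le n\le i+j .$$
For $C=1$ we simply say {\it submultiplicative}. Taking $i=j=n$ shows that $b_n\ge C$. Inequalities of this kind are familiar from the study of growth functions \cite{BZ}.

\begin{proposition}\label{pr:nec}
If $E$ is generated in degree one and $E_d\ne0$, then $(\dim E_1,\dots,\dim E_d)$ is submultiplicative.
\end{proposition}

\pf Order the words of each length in the generators lexicographically. The words which are not linear combinations of smaller words form a basis of $E$, and this basis is closed under taking subwords. If $i,j\le n\le i+j$, a word of length $n$ is determined by its first $i$ and its last $j$ letters.

\begin{lemma}\label{le:box}
Let $(b_1,\dots,b_n)$ be submultiplicative.

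(a) If $1\le k_1,\dots,k_r\le n$ and $k_1+\dots+k_r\ge n$, then $b_n\le b_{k_1}\cdots b_{k_r}$.

(b) There are real numbers $\zeta_1,\dots,\zeta_n\ge1$ with product $b_n$ such that any $k$ consecutive ones have product at most $b_k$.
\end{lemma}

\pf For (a) use induction on $r$, the case $r=1$ being trivial. If $k_1+k_2\ge n$ then $b_n\le b_{k_1}b_{k_2}$. Otherwise replace $k_1$ and $k_2$ by their sum.

For (b), let $S_m$ be the least value of $b_{k_1}\cdots b_{k_r}$ over all $r\ge0$ and all $k_l\le n$ with $\sum k_l\ge m$. Then $1=S_0\le S_1\le\dots\le S_n$ and $S_{m+k}\le S_mb_k$. By (a), $S_n=b_n$. Put $\zeta_m=S_m/S_{m-1}$.

\section{Hilbert series of splitting algebras}

\subsection{Bouquets of complete layered graphs}

Let $\Gamma$ be a uniform layered graph with a single minimal vertex. We use the following facts from \cite[Section 2.2]{RSW}. The algebra $B(\Gamma)$ is generated by the vertices of positive level. Its relations are $uv=0$ when there is no edge from $u$ to $v$, and $u\sum_{u\to v}v=0$ when $u$ has level at least $2$. If $B(\Gamma)$ is Koszul then so is $A(\Gamma)$, and $h(A(\Gamma),\tau)=h(B(\Gamma),-\tau)^{-1}$.

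For positive integers $y_1,\dots,y_n$ let $\Gamma(y)$ be the graph with $m_l$ vertices of level $l$, where
$$m_0=1,\qquad m_l=y_l+1\ \ (0<l<n),\qquad m_n=y_n,$$
and with all possible edges between consecutive levels. A {\it bouquet} is obtained from several such graphs by identifying their minimal vertices. Bouquets are uniform. The next lemma is essentially \cite[Example 5.1.1]{RSW}.

\begin{lemma}\label{le:bouquet}
If $\Gamma$ is a bouquet then $B(\Gamma)$ is Koszul, and $h(B(\Gamma),\tau)-1$ is the sum, over its constituents $\Gamma(y)$, of the polynomials
$$\sum_{k=1}^n\sum_{l=k}^n m_l\,y_{l-1}\cdots y_{l-k+1}\,\tau^k .$$
\end{lemma}

\pf In each positive level of each constituent, replace one generator by the sum of all the vertices of that level. In the new generators the relations are spanned by quadratic monomials, so the algebra is Koszul. A nonzero word stays in one constituent and descends through consecutive levels. Its first letter is arbitrary, and each later letter is different from the sum. Counting such words gives the formula.

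\subsection{The realization theorem}

\begin{theorem}\label{th:split}
Let $(a_1,\dots,a_d)$ be a $4^dd^6$-submultiplicative sequence of integers and let $P(\tau)=1+a_1\tau+\dots+a_d\tau^d$. Then there is a uniform layered graph $\Gamma$ such that $A(\Gamma)$ and $B(\Gamma)$ are Koszul and
$$h(B(\Gamma),\tau)=P(\tau),\qquad h(A(\Gamma),\tau)=P(-\tau)^{-1}.$$
\end{theorem}

\pf Put $\theta=2^dd^3$ and fix $n\le d$. The sequence $(a_1/\theta,\dots,a_{n-1}/\theta,a_n)$ is submultiplicative. Apply Lemma \ref{le:box}(b) to it and set $z_l=\lceil\zeta_l\rceil\le2\zeta_l$.

Let $c$ be an integer with $0\le c\le a_n$. Either $c=z_1\cdots z_n$, or $c=\sum_l c_lz_1\cdots z_{l-1}$ with $0\le c_l<z_l$. In both cases $c$ is a sum of at most $n$ products $y_1\cdots y_n$ with $1\le y_l\le z_l$. Let $\Gamma_n(c)$ be the bouquet of the corresponding graphs $\Gamma(y)$. By Lemma \ref{le:bouquet} the Hilbert series of $B(\Gamma_n(c))$ has degree at most $n$, and its coefficient of $\tau^n$ is $c$. For $0<k<n$ its coefficient of $\tau^k$ is at most
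$$n^2\,2^{k+1}a_k/\theta\le a_k/d .$$

Now choose the graphs $\Gamma_n(c)$ successively for $n=d,d-1,\dots,1$. At each step take $c$ to be $a_n$ minus the contributions to $\tau^n$ of the graphs already chosen. The estimate shows that $0\le c\le a_n$. Let $\Gamma$ be the bouquet of all these graphs.

\section{Algebras associated with staircases}

\subsection{The algebras $R(\Sigma)$}

From now on $d\ge2$. Let $\Lambda$ be the exterior algebra on $x_1,\dots,x_d$. For $Y\subseteq\{1,\dots,d\}$ let $x_Y$ be the product of the $x_i$, $i\in Y$, in increasing order. Let $\int\lambda$ be the coefficient of $x_1\cdots x_d$ in $\lambda$.

Consider the path with vertices $0,\dots,d-1$, in which the edge $s$ joins $s-1$ and $s$. A {\it staircase $\Sigma$ of type $p$}, where $0<p<d$, assigns to each edge $s$ a nonzero finite-dimensional vector space $U_s$ and a pair of labels $(\alpha(s),\beta(s))$. We require that the first pair is $(1,p+1)$, that the last pair is $(p,d)$, and that from each edge to the next one label increases by $1$ while the other is unchanged.

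We view the edge $s$ as a pair of arrows: $s-1\to s$ carries the label $\alpha(s)$ and the space $U_s$, while $s\to s-1$ carries $\beta(s)$ and $U_s^*$. For vertices $g,h$ let $X(g,h)$ be the set of labels on the shortest directed path from $g$ to $h$. Let $U(g,h)$ be the tensor product of the spaces on this path. Thus $X(h,h)=\emptyset$, $U(h,h)=F$, and
\begin{equation}\label{eq:tri}
X(g,k)\subseteq X(g,h)\cup X(h,k).
\end{equation}
Define a map $U(g,h)\otimes U(h,k)\to U(g,k)$, written $u\circ u'$, by evaluating $U_s^*$ on $U_s$ for each edge $s$ common to the two paths.

Call $Y\subseteq\{1,\dots,d\}$ {\it admissible for $(g,h)$} if
$$X(g,h)\subseteq Y\qquad\text{and}\qquad Y\cap X(h,g)=\emptyset .$$
Let $R_{gh}$ be the direct sum of the spaces $U(g,h)\otimes x_Y$ over all such $Y$, graded by $|Y|$. In particular $R_{hh}=\Lambda$. Put $R(\Sigma)=\bigoplus_{g,h}R_{gh}$. The product of $u\otimes x_Y\in R_{gh}$ and $u'\otimes x_Z\in R_{hk}$ is defined to be
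$$(u\circ u')\otimes x_Yx_Z\in R_{gk}$$
if $Y\cup Z$ is admissible for $(g,k)$, and zero otherwise. We set $R_{gh}R_{h'k}=0$ for $h\ne h'$.

\begin{lemma}
This multiplication is associative.
\end{lemma}

\pf Take factors in $R_{gh}$, $R_{hk}$, $R_{kl}$ with index sets $Y,Z,W$. Both bracketings vanish unless these sets are pairwise disjoint and their union is admissible for $(g,l)$, so assume this. By (\ref{eq:tri}) we have $X(g,k)\subseteq Y\cup Z$ and
$$X(k,g)\subseteq X(k,l)\cup X(l,g)\subseteq W\cup X(l,g).$$
The last set does not meet $Y\cup Z$. Hence $Y\cup Z$ is admissible for $(g,k)$, and similarly $Z\cup W$ is admissible for $(h,l)$. Since $Y,Z,W$ are disjoint, the three paths together use each arrow at most once. Both bracketings therefore perform the same evaluations.

\medskip
We record two properties. First, $Y$ is admissible for $(g,h)$ if and only if its complement is admissible for $(h,g)$, and $U(h,g)=U(g,h)^*$. Consequently
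\begin{equation}\label{eq:pair}
\text{the pairing }\ \textstyle\int rr'\ \text{ on }\ R_{gh}\times R_{hg}\ \text{ is nondegenerate and graded symmetric.}
\end{equation}
Second, for $0<h<d-1$ let $\ell(h)$ be the label common to the two edges at $h$, and put $\ell(0)=1$, $\ell(d-1)=d$. Then $\ell(h)\in X(g,h)\cup X(h,g)$ for every $g\ne h$. Writing $I_h=x_{\ell(h)}R_{hh}$, we obtain
\begin{equation}\label{eq:ann}
R_{hg}R_{gh}\subseteq I_h,\qquad I_hR_{hg}=0=R_{gh}I_h\qquad(g\ne h).
\end{equation}

\subsection{The algebras $E$}

The degree zero part of $R(\Sigma)$ is $F^d$. Property (\ref{eq:ann}) will allow us to merge all its vertices into one.

Take any finite family of staircases, with repetitions allowed, and regard their vertex sets as disjoint. Let $R$ be the direct product of their algebras and put $N=\bigoplus_{g\ne h}R_{gh}$. For each vertex $h$ choose an automorphism $\varphi_h$ of $\Lambda$ which permutes the variables up to sign, preserves $\int$, and sends $x_d$ to $\pm x_{\ell(h)}$. Make $R$ a $\Lambda$-bimodule by
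$$\lambda\, r\,\lambda'=\varphi_g(\lambda)\,r\,\varphi_h(\lambda')\qquad(r\in R_{gh}).$$
Set
$$E=\Lambda\oplus N.$$
Let $\rho:R\to E$ be the identity on $N$ and $\varphi_h^{-1}$ on $R_{hh}$. The multiplication of $\Lambda$ and its actions on $N$ define all products in $E$ except those of two elements $n,n'\in N$. For these we put
$$n*n'=\rho(nn').$$

For a staircase $\Sigma$ let $v(\Sigma)=(v_1,\dots,v_{d-1})$, where $v_k$ is the dimension of the degree $k$ part of $\bigoplus_{g\ne h}R_{gh}\subset R(\Sigma)$.

\begin{proposition}\label{pr:frob}
$E$ is a graded symmetric Frobenius algebra of degree $d$, and
$$\dim E_k=\binom dk+\sum_\Sigma v(\Sigma)_k\qquad(0<k<d).$$
\end{proposition}

\pf The map $\rho$ is a homomorphism of $\Lambda$-bimodules. This gives associativity whenever one of the three factors lies in $\Lambda$.

For $n,n',n''\in N$ write $nn'=m+e$ with $m\in N$ and $e\in\bigoplus R_{hh}$. By (\ref{eq:ann}), $e\in\bigoplus I_h$ and $en''=0$. Moreover $\rho(e)$ lies in $x_d\Lambda$, and this ideal annihilates $N$ on both sides, again by (\ref{eq:ann}). Hence
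$$(n*n')*n''=\rho(mn'')=\rho(nn'n''),$$
and the other bracketing gives the same value.

Since $N$ lives in degrees $1,\dots,d-1$, we have $E_0=F$ and $E_d=\Lambda_d$. The subspaces $\Lambda$ and $N$ are orthogonal for the form $\int$. The form is nondegenerate and graded symmetric on $\Lambda$, and by (\ref{eq:pair}) also on $N$.

\subsection{Koszulity}

\begin{theorem}\label{th:koszul}
The algebra $E$ is Koszul.
\end{theorem}

We first simplify the multiplication. Filter $E$ by giving $\Lambda$ weight $0$ and $R_{gh}$ weight $|g-h|$. The associated graded algebra $\bar E$ has the same underlying $\Lambda$-bimodule as $E$. For $R_{gh},R_{hk}\subseteq N$, their product in $\bar E$ is the one in $R$ if $h$ lies between $g$ and $k$, and is zero otherwise. The filtration induces a finite filtration on each graded piece of the bar complex of $E$. Its spectral sequence shows that $E$ is Koszul if $\bar E$ is. For the rest of this subsection we work in $\bar E$. The argument is modeled on Koszul filtrations \cite{CTV,P}.

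Let $\Omega\subset\Lambda$ be the subalgebra generated by $x_1,\dots,x_{d-1}$. Then $\bar E$ is the direct sum of $\Omega$ and the left ideals
\begin{equation}\label{eq:ideals}
x_d\Lambda,\qquad L_h^+=\bigoplus_{g<h}R_{gh},\qquad L_h^-=\bigoplus_{g>h}R_{gh},
\end{equation}
where $g$ and $h$ belong to the same staircase. Each of these is stable under right multiplication by $\Omega$. If $L$ is zero or one of the $L_h^\pm$, let $Q(L)=\Omega\oplus L$ be the quotient of $\bar E$ by all the other ideals in (\ref{eq:ideals}). It is a left $\bar E$-module and a right $\Omega$-module.

For $K\subseteq\{1,\dots,d-1\}$ let $\Omega_K$ be the subalgebra generated by the $x_k$, $k\in K$. For a right $\Omega$-module $Q$ write $Q/K$ for $Q/\sum_{k\in K}Qx_k$. We call the left $\bar E$-module $Q(L)/K$ {\it standard} if $Q(L)$ is free as a right $\Omega_K$-module. In particular every $\Omega/K$ is standard, and these include $F$.

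\begin{lemma}\label{le:standard}
Each left ideal in (\ref{eq:ideals}) is a direct sum of modules $M(-1)$ with $M$ standard.
\end{lemma}

\pf We have $x_d\Lambda\cong\Omega(-1)$. Consider $L_h^+$ with $h>0$. Put $i=\alpha(h)$, and let $m$ be the least vertex such that $\alpha(s)=i$ for $m<s\le h$. For $m\le g<h$ let $K_g$ be the set of those $k<d$ for which
$$\varphi_g(x_k)=\pm x_l\quad\text{with}\quad l\in X(g,h)\cup X(h,g).$$
This set of labels contains $\ell(g)$, and $X(g,h)=\{i\}$. Hence multiplication by the elements $u\otimes x_i$ gives a bijection
\begin{equation}\label{eq:first}
(\Omega/K_g)\otimes U(g,h)\longrightarrow R_{gh}.
\end{equation}

If $g>m$, every element of $L_g^+$ contains $x_i$, so $NR_{gh}=0$. The same equality holds if $g=m=0$, since $L_0^+=0$. In these cases $R_{gh}$ is a left ideal, and by (\ref{eq:first}) it is a sum of copies of $(\Omega/K_g)(-1)$.

It remains to treat the left ideal $\bigoplus_{g\le m}R_{gh}$ when $m>0$. Here $\alpha(m)\ne i$, so $\ell(m)=\beta(m)=\beta(m+1)$. The labels corresponding to $K_m$ form the set
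$$D=\{i\}\cup\{\beta(s)\mid m+2\le s\le h\},$$
and none of them occurs on an edge $s\le m$. Therefore each $R_{gm}$ with $g<m$ is free as a right $\Omega_{K_m}$-module, and $Q(L_m^+)/K_m$ is standard.

All the ideals in (\ref{eq:ideals}) other than $L_m^+$ annihilate $R_{mh}$ from the left, and so do the $x_k$ with $k\in K_m$. Thus $q\otimes u\mapsto q\cdot(u\otimes x_i)$ defines a homomorphism of left modules
$$(Q(L_m^+)/K_m)(-1)\otimes U(m,h)\longrightarrow\bigoplus_{g\le m}R_{gh}.$$
On the summand $\Omega/K_m$ it is the bijection (\ref{eq:first}). For $g<m$ we have $U(g,m)\otimes U(m,h)=U(g,h)$. Also, $Y\mapsto Y\cup\{i\}$ is a bijection from the sets admissible for $(g,m)$ and disjoint from $D$ to the sets admissible for $(g,h)$. So the homomorphism is an isomorphism.

The ideals $L_h^-$ are handled in the same way, reading the path backwards and exchanging the roles of $\alpha$ and $\beta$.

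\medskip
\noindent{\bf Proof of Theorem \ref{th:koszul}:} We show by induction on $n$ that $\Tor_n(F,M)$, taken over $\bar E$, is concentrated in degree $n$ for every standard module $M=Q/K$. The case $n=0$ is clear, because $M$ is a quotient of $\bar E$.

Let $n>0$. The kernel $J$ of $\bar E\to Q$ is a direct sum of ideals (\ref{eq:ideals}), and $\Tor_n(F,Q)=\Tor_{n-1}(F,J)$. By Lemma \ref{le:standard} and the induction hypothesis this space is concentrated in degree $n$.

Since $Q$ is free over the exterior algebra $\Omega_K$, tensoring $Q$ with the minimal resolution of $F$ over $\Omega_K$ gives a resolution of $M$. Its $j$-th term is a sum of copies of $Q(-j)$. Hence $\Tor_n(F,M)$ is filtered by subquotients of sums of the spaces $\Tor_{n-j}(F,Q)(-j)$, $j\ge0$. All of these lie in degree $n$, as $Q=Q/\emptyset$ is itself standard. This completes the induction. Taking $M=F$ shows that $\bar E$, and hence $E$, is Koszul.

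\subsection{Folding a staircase}

For even $d$ the space $E_{d/2}$ always has even dimension. The following variant changes its parity.

\begin{proposition}\label{pr:fold}
Let $d=2p$. There are integers $f_k=f_{d-k}$ $(0<k<d)$, with $f_p$ odd, such that for every algebra $E$ as above the polynomial $h(E,\tau)+\sum f_k\tau^k$ is the Hilbert series of a Koszul Frobenius algebra of degree $d$. If $p$ is even, this algebra can be taken graded symmetric.
\end{proposition}

\pf Let $\Sigma_0$ be the staircase with all $U_s=F$ and with labels $(s,p+1)$ for $s\le p$ and $(p,s+1)$ for $s\ge p$. Put $h'=d-1-h$ and $\pi(i)=d+1-i$, and let $\pi$ act on $\Lambda$ by permuting the variables. Then
$$X(g',h')=\pi X(g,h),\qquad \ell(h')=\pi\ell(h),\qquad \textstyle\int\pi(\lambda)=(-1)^p\int\lambda .$$
So $\pi$ induces maps $R_{gh}\to R_{g'h'}$, which form an involutive automorphism $\sigma$ of $R(\Sigma_0)$. Choose $\varphi_h$ as before for $h<p$, and put $\varphi_{h'}=\pi\varphi_h$. Then $\sigma$ commutes with both actions of $\Lambda$.

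Adjoin the fixed subalgebra $R(\Sigma_0)^\sigma$ to $R$ as one more factor, and adjoin its off-diagonal part to $N$. On its diagonal part define $\rho(r)=\sum_{h<p}\varphi_h^{-1}(r_{hh})$. The fixed subalgebra is spanned by the elements $\hat r=r+\sigma r$. No vertex is fixed by $h\mapsto h'$, so
$$\hat r_1\hat r_2=\widehat{r_1r_2}\qquad(r_1\in R_{gh},\ r_2\in R_{hk}),$$
while $\hat R_{gh}=\hat R_{g'h'}$ and $\hat R_{gh}\hat R_{lk}=0$ for $l\ne h,h'$. The proofs of Proposition \ref{pr:frob} and Theorem \ref{th:koszul} therefore apply with $\hat R_{gh}$ in place of $R_{gh}$, the new ideals in (\ref{eq:ideals}) being the $\hat L_h^\pm$ with $h<p$. The only change is that the pairing between $\hat R_{gh}$ and $\hat R_{hg}$ is multiplied by $(-1)^p$ when $g\ge p$. It is always nondegenerate, and it is graded symmetric for even $p$.

The added dimension $f_k$ is the number of triples $(g,h,Y)$ with $g<h$, $|Y|=k$ and $Y$ admissible for $(g,h)$. The involution $(g,h,Y)\mapsto(h',g',\pi(Y^c))$ shows that $f_k=f_{d-k}$. A triple is fixed if $h=g'$ and $Y$ contains exactly one element of each pair $\{i,\pi(i)\}$. Admissibility determines that element for $g<i\le p$ and leaves it free for $i\le g$. So there are $\sum_{g<p}2^g=2^p-1$ fixed triples, and $f_p$ is odd.

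\section{Hilbert series of Calabi--Yau algebras}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
For every $d\ge2$ there is a constant $C=C(d)$ with the following property. Let
$$P(\tau)=1+a_1\tau+\dots+a_{d-1}\tau^{d-1}+\tau^d,\qquad a_k=a_{d-k},$$
where $(a_1,\dots,a_{d-1})$ is a $C$-submultiplicative sequence of integers. Then over every field there is a Koszul Artin--Schelter regular algebra $A$ of dimension $d$ with
$$h(A,\tau)=P(-\tau)^{-1}.$$
Unless $d\equiv2\pmod4$ and $a_{d/2}$ is odd, $A$ can be chosen to be Calabi--Yau.
\end{theorem}

Conversely, by Section 1, the polynomial of any Koszul Artin--Schelter regular algebra is palindromic and satisfies the same inequalities with $C=1$. The exception cannot be removed in characteristic different from $2$. Indeed, for odd $d/2$ a graded symmetric Frobenius algebra carries a nondegenerate alternating form in degree $d/2$.

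\begin{corollary}
Let $e_1,\dots,e_{d-1}\ge0$ be real numbers. There are Koszul Calabi--Yau algebras $A^{(m)}$ of dimension $d$ with
$$\dim\Tor_k^{A^{(m)}}(F,F)=m^{e_k+o(1)}\qquad(0<k<d,\ m\to\infty)$$
if and only if $e_k=e_{d-k}$ and $e_n\le e_i+e_j$ whenever $i,j\le n\le i+j$.
\end{corollary}

\pf Necessity has just been noted. For sufficiency apply the theorem to $a_k=2\lceil Cm^{e_k}\rceil$.

\subsection{Proof of the theorem}

Let $V$ be the space of real vectors $z=(z_1,\dots,z_{d-1})$ with $z_k=z_{d-k}$. Let $V_{\mathbb Z}\subset V$ consist of the integer vectors whose middle coordinate, if there is one, is even. By (\ref{eq:pair}) every $v(\Sigma)$ lies in $V_{\mathbb Z}$. Our task is to write a given vector as a sum of vectors $v(\Sigma)$.

\begin{lemma}\label{le:lattice}
The finite set $W$ of vectors $v(\Sigma)$ with all $\dim U_s\le2$ generates the group $V_{\mathbb Z}$.
\end{lemma}

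\pf Fix the labels of a staircase of type $p$. Then $v(\Sigma)$ is a polynomial in the numbers $u_s=\dim U_s$, of degree at most one in each. Only $R_{0,d-1}$ and $R_{d-1,0}$ involve all the $u_s$. Each of them has dimension $u_1\cdots u_{d-1}$, and they lie in degrees $p$ and $d-p$. So the alternating sum of $v(\Sigma)$ over $u\in\{1,2\}^{d-1}$ is, up to sign, the sum of the $p$-th and $(d-p)$-th unit vectors. These sums generate $V_{\mathbb Z}$.

\begin{lemma}\label{le:peak}
Let $b\in V$ be submultiplicative, let $0<p<d$, and put $\kappa=2^dd^2$. There is a staircase $\Sigma$ with
$$v(\Sigma)_p\ge b_p/\kappa\qquad\text{and}\qquad v(\Sigma)_k\le\kappa b_k\ \text{ for all }k .$$
\end{lemma}

\pf Lemma \ref{le:box}(b) gives two factorizations
$$\zeta_1\cdots\zeta_p=b_p=b_{d-p}=\zeta'_1\cdots\zeta'_{d-p}.$$
We take their common refinement. Merge the two lists of nonempty proper partial products into one nondecreasing list $\eta_1\le\dots\le\eta_{d-2}$, and put $\eta_0=1$, $\eta_{d-1}=b_p$. In passing from the edge $s$ to the edge $s+1$, increase $\alpha$ if $\eta_s$ came from the first list and increase $\beta$ otherwise. Then the product of the ratios $\eta_s/\eta_{s-1}$ over the edges with $\alpha(s)=i$ is $\zeta_i$, and over the edges with $\beta(s)=p+j$ it is $\zeta'_j$. Let $\dim U_s=\lfloor\eta_s/\eta_{s-1}\rfloor$. Then
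$$v(\Sigma)_p\ge\dim U(0,d-1)\ge2^{1-d}b_p .$$

Now let $g<h$, and let $Y$ be admissible for $(g,h)$ with $|Y|=k$. The sets $X(g,h)$ and $X(h,g)$ are intervals with at most $k$ and at most $d-k$ elements respectively. If $k\le p$, it follows that $\dim U(g,h)$ is at most a product of $k$ consecutive $\zeta_i$, hence at most $b_k$. If $k>p$, it is at most a product of $d-k$ consecutive $\zeta'_j$, hence at most $b_{d-k}=b_k$. By (\ref{eq:pair}) the same bound holds for $g>h$. There are at most $\kappa$ triples $(g,h,Y)$, which gives the upper estimate.

\medskip
For $b\in V$ with positive entries write $\|z\|_b=\max_k|z_k|/b_k$. Put $r=\lfloor d/2\rfloor$.

\begin{lemma}\label{le:basis}
There is a constant $M=M(d)$ such that for every submultiplicative $b\in V$ one can find vectors $v^1,\dots,v^r$ of the form $v(\Sigma)$ with these properties:

(a) $\sum_p\|v^p\|_b\le M$;

(b) every $z\in V$ can be written as $\sum_pc_pv^p$ with real $c_p$ and $|c_p|\le2\|z\|_b$;

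(c) if $z_k/b_k\ge\|z\|_b/2$ for all $k$, then these $c_p$ are nonnegative.
\end{lemma}

\pf Put $\theta=4d\kappa^2$. For each $p\le r$ multiply the coordinates $p$ and $d-p$ of $b$ by $\theta^2$ and the other coordinates by $\theta$. The resulting vector is submultiplicative. Let $v^p$ be the vector that Lemma \ref{le:peak} provides for it and $p$, and put $\delta_p=v^p_p/b_p$. Then $\theta^2/\kappa\le\delta_p\le\kappa\theta^2$, and
$$v^p_k/b_k\le\kappa\theta\le\delta_p/(4d)\qquad(k\le r,\ k\ne p).$$
This gives (a) with $M=d\kappa\theta^2$.

The matrix $\bigl(v^p_k/(b_k\delta_p)\bigr)_{k,p\le r}$ differs from the identity by a nonnegative matrix with row sums at most $1/8$. Hence the equation $z=\sum c_pv^p$ has a unique solution, and
$$|c_p\delta_p-z_p/b_p|\le\|z\|_b/7 .$$
Since $\delta_p\ge1$, statements (b) and (c) follow.

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}:} Put $a=(a_1,\dots,a_{d-1})$. Let $a^0$ have coordinates $\binom dk$, increased by the numbers $f_k$ of Proposition \ref{pr:fold} if $d$ is even and $a_{d/2}$ is odd. Then $a-a^0\in V_{\mathbb Z}$. It suffices to show that $a-a^0$ is a sum of vectors $v(\Sigma)$. For then Section 3 provides a Koszul Frobenius algebra with Hilbert series $P$, graded symmetric outside the exceptional case, and by Section 1.1 its dual is the required $A$.

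We approximate $a-a^0$ on a decreasing sequence of scales. The vector $b=a/C$ is submultiplicative. Let $\mu$ be its largest coordinate, put $T=\max(1,\lceil\log_2\mu\rceil)$, and define
$$b(t)_k=b_k^{\,1-t/T}\qquad(0\le t\le T).$$
Each $b(t)$ is submultiplicative, $b(t-1)_k\le2b(t)_k$, and $b(T)=(1,\dots,1)$.

By symmetry $\mu=b_n$ for some $n\ge d/2$. So Lemma \ref{le:box}(a) gives $\mu\le b_k^d$ for $k\le d/2$, and hence for all $k$. If $T>1$ then $T\le2\log_2\mu$, so that $b_k^{1/T}\ge2^{1/(2d)}$. Summing a geometric series we get
\begin{equation}\label{eq:geom}
\sum_{t=1}^Tb(t)_k\le3d\,b_k,
\end{equation}
and this is also clear for $T=1$.

Let $v^p(t)$ be the vectors given by Lemma \ref{le:basis} for $b(t)$. By Lemma \ref{le:lattice} we can choose an integer $H\ge4M+1$, depending only on $d$, such that each vector of $V_{\mathbb Z}$ with coordinates in $[-M,M]$ is an integer combination of $W$ with coefficients at least $-H$. We set aside the vector
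$$w=H\Bigl(\sum_{t=1}^T\sum_{p=1}^rv^p(t)+\sum_{v\in W}v\Bigr).$$
By Lemma \ref{le:basis}(a) and (\ref{eq:geom}), $\|a^0+w\|_b$ is bounded by a number depending only on $d$. Let $C$ be twice that number. Then $z=a-a^0-w$ satisfies $C/2\le z_k/b_k\le C$ for all $k$.

By Lemma \ref{le:basis}(c), $z$ is a nonnegative combination of the $v^p(0)$. Subtract from $z$ the combination whose coefficients are the integer parts. The remainder $z^0\in V_{\mathbb Z}$ has $\|z^0\|_{b(0)}\le M$.

Suppose that $1\le t\le T$ and $\|z^{t-1}\|_{b(t-1)}\le M$. Then $\|z^{t-1}\|_{b(t)}\le2M$, so $z^{t-1}$ is a combination of the $v^p(t)$ with coefficients at least $-4M$. Their integer parts are at least $-H$. Subtracting the corresponding combination leaves $z^t\in V_{\mathbb Z}$ with $\|z^t\|_{b(t)}\le M$.

The last remainder $z^T$ has coordinates in $[-M,M]$, so it is an integer combination of $W$ with coefficients at least $-H$. Adding $w$ back, we have written $a-a^0$ as a combination of vectors $v(\Sigma)$ with nonnegative integer coefficients. This proves the theorem.

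\section{Examples}

\subsection{Dimensions four and five}

\begin{example}
Let $d$ be $4$ or $5$ and let $C=C(d)$. A Koszul Calabi--Yau algebra of dimension $d$ with $a$ generators and $b$ relations exists if
$$\sqrt{Ca}\le b\le a^2/C,$$
and does not exist unless $\sqrt a\le b\le a^2$.
\end{example}

\pf The inner coefficients of $P$ are $(a,b,a)$ or $(a,b,b,a)$. The displayed inequalities imply $a,b\ge C$, so these sequences are $C$-submultiplicative. The second statement is Proposition \ref{pr:nec}.

\begin{example}
For every $m\ge1$ there is a Koszul Calabi--Yau algebra of dimension $4$ with $m^2+6m+6$ generators and $12m+10$ relations.
\end{example}

\pf Take one staircase, with labels $(1,4),(2,4),(3,4)$ and spaces of dimensions $m,1,m$. The spaces $R_{gh}$ with $g<h$ have total Hilbert series
$$(2m+1)\tau(1+\tau)^2+2m\tau^2(1+\tau)+m^2\tau^3 .$$
Hence $v(\Sigma)=(m^2+6m+2,\ 12m+4,\ m^2+6m+2)$. Apply Propositions \ref{pr:cy} and \ref{pr:frob} and Theorem \ref{th:koszul}.

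\medskip
For large $m$ these algebras violate Macaulay's bound $a\le b^{3/2}$. So no algebra with a commutative or skew-commutative dual has the same Hilbert series.

\subsection{Polynomials of arbitrary shape}

\begin{example}
Let $a_k=a_{d-k}$ $(0<k<d)$ be any even integers lying between a positive number $m$ and $m^2/C(d)$. Then $P(-\tau)^{-1}$ is the Hilbert series of a Koszul Calabi--Yau algebra.
\end{example}

\pf We have $C(d)a_n\le m^2\le a_ia_j$ for all $i,j,n$.

\medskip
In particular $a_1,\dots,a_{\lfloor d/2\rfloor}$ can be put in any prescribed order, for every $d$. This is the noncommutative version of the conjecture in \cite{HN}. Our algebras are not commutative, so we make no claim about the conjecture itself.

\subsection{The constants}

We have not determined the best constants in Theorems \ref{th:split} and \ref{th:main}, and the theorems do not decide the polynomials for which some inequality in (\ref{eq:sub}) is nearly an equality. Some constant is needed. For example, if $1+a\tau+b\tau^2$ is the Hilbert series of a Koszul algebra, then $(1-a\tau+b\tau^2)^{-1}$ has nonnegative coefficients, which forces $4b\le a^2$.

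In both theorems the constant must also be unbounded as a function of $d$. The sequence $(m,\dots,m)$ is $m$-submultiplicative whatever its length, while Koszul algebras with $m$ generators have only finitely many Hilbert series \cite[Chapter 6]{PP}.

\end{document}
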